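\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}

\title{A Short Proof of the Discounted Penalty Formula at Parisian Ruin for L\'evy Insurance Risk Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a spectrally negative L\'evy process killed above a fixed level, Loeffen, Palmowski and Surya found the joint Laplace transform of the time of Parisian ruin and the position at that time. We give a short proof of their formula for all such processes and all parameter values. The process is stopped when it recovers from Parisian ruin, and Dynkin's formula is applied to a running payoff that vanishes on every short excursion. The computation then reduces to integrating one exponential function over one interval. No approximation of the ruin time, overshoot identity or excursion measure is needed. The potential measure of the killed process follows as a corollary.
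\end{abstract}

\section{Introduction}

Consider a L\'evy process $X=\{X_t:t\ge0\}$ whose paths are c\`adl\`ag, have no upward jumps and are not monotone. Its filtration $\{\mathcal F_t:t\geq0\}$ satisfies the usual conditions. We write $\Prob_x$ and $\E_x$ for probability and expectation when $X_0=x$, and omit the subscript when $x=0$. Given a delay $r>0$, the time of Parisian ruin is
\begin{equation}\label{ruin}
\tau_r:=\inf\{t>r:t-g_t\ge r\},\qquad g_t:=\sup\{0\le s\le t:X_s\ge0\},
\end{equation}
where $\inf\emptyset=\infty$ and $\sup\emptyset=0$. We also put $\tau_b^+:=\inf\{t\ge0:X_t>b\}$ and $\tau_0^-:=\inf\{t\ge0:X_t<0\}$.

Stopping times of this kind go back to the work of Chesney et al.\ \cite{CJY} on barrier options. Czarna and Palmowski \cite{CP} computed the probability of Parisian ruin in the present setting, and Loeffen et al.\ \cite{LCP} brought it into a compact form by means of Kendall's identity. Lkabous et al.\ \cite{LCR} obtained the Laplace transform of $\tau_r$ on $\{\tau_r<\tau_b^+\}$. The joint transform of $\tau_r$ and $X_{\tau_r}$ on this event, which determines every expected discounted penalty, is the main theorem of Loeffen, Palmowski and Surya \cite[Thm.~3.1]{LPS}. Lkabous and Renaud \cite{LR} later extended it to delays with an exponential component.

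The difficulty is that infinitely many short excursions below zero may precede ruin. In \cite{LPS}, following \cite{LCP}, they are made discrete by raising the recovery level to $\varepsilon>0$. This gives a renewal equation, whose coefficients are computed from Kolmogorov's equation and the overshoot identities of \cite{LCR,L}. One then lets $\varepsilon\downarrow0$. Li and Zhou \cite{LZ} avoid this limit for processes of unbounded variation. They use It\^o's excursion measure, which they evaluate through identities for weighted occupation times and Laplace inversion in the delay.

In the proof given here the short excursions contribute nothing, so they need not be counted. We use a running payoff which vanishes at time $t$ unless $X$ \emph{will} stay negative for more than $r$ further units of time. We stop at $\tau_b^+$ or at the \emph{end} of the excursion that causes ruin, whichever is earlier. Only that one excursion can produce a payoff, and its amount is an elementary integral. Dynkin's formula then gives the theorem for all starting points at once.

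The ingredients are classical. Lemma \ref{dynkin} is an optional stopping form of the known expression for the resolvent of $X$ (cf.\ \cite[Cor.~8.9]{K}). The use of Kendall's identity is taken from \cite{LCP,LPS}. Exchanging the deficit at ruin for the time to recovery is familiar from ordinary ruin theory, see \cite{DR,GS}. What we add is the choice of payoff and stopping time.

Section \ref{sec:prel} lists the standard facts that we use. Section \ref{sec:main} states the results and Section \ref{sec:proofs} proves them.

\section{Preliminaries}\label{sec:prel}

The facts in this section can be found in \cite[Ch.~VII]{B}, \cite[Ch.~8]{K} and \cite{KKR}. The Laplace exponent $\psi$ is defined by
\begin{equation}\label{psi}
\E_x\big[\e^{\lambda X_t}\big]=\e^{\lambda x+\psi(\lambda)t},\qquad \lambda,t\ge0.
\end{equation}
It is continuous and strictly convex on $[0,\infty)$, analytic on $(0,\infty)$, and tends to infinity. For $q\geq0$, let $\Phi(q)$ be the largest root of $\psi(\lambda)=q$. The upward passage times satisfy
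\begin{equation}\label{passage}
\E\big[\e^{-p\tau_z^+}\big]=\e^{-\Phi(p)z},\qquad p,z>0,
\end{equation}
and Kendall's identity \cite[Cor.~VII.3]{B},
\begin{equation}\label{kendall}
\Prob(\tau_z^+\in\dd s)\,\dd z=\frac zs\,\Prob(X_s\in\dd z)\,\dd s\qquad\text{on }(0,\infty)^2.
\end{equation}
The scale function $W^{(q)}$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and has Laplace transform $1/(\psi(\lambda)-q)$. Equivalently,
\begin{equation}\label{scale}
\int_\R W^{(q)}(y-z)\e^{\lambda z}\,\dd z=\frac{\e^{\lambda y}}{\psi(\lambda)-q},\qquad y\in\R,\ \lambda>\Phi(q).
\end{equation}
We also use three basic path properties.
\begin{itemize}
\item[(P1)] $X_t\to-\infty$ almost surely on the event $\{\sup_tX_t<\infty\}$.
\item[(P2)] $\Prob(\tau_0^+=0)=1$. Hence $X$ first enters $[0,\infty)$ and $(0,\infty)$ at the same time, almost surely.
\item[(P3)] Either $W^{(q)}(0)=0$ (unbounded variation) or $\Prob(\tau_0^->0)=1$ (bounded variation).
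\end{itemize}

\section{Main results}\label{sec:main}

For $q,\lambda\ge0$, $r,s>0$ and $y\in\R$, define
\begin{align*}
\Lambda^{(q)}(y,s)&:=\int_0^\infty W^{(q)}(y+z)\frac zs\,\Prob(X_s\in\dd z),\\
\zeta_\lambda(y)&:=\e^{\lambda y}-(\psi(\lambda)-q)\left[\int_0^yW^{(q)}(y-z)\e^{\lambda z}\,\dd z+\int_0^r\e^{-\psi(\lambda)s}\Lambda^{(q)}(y,s)\,\dd s\right].
\end{align*}
Since $\Prob(X_r>0)>0$, we have $\Lambda^{(q)}(b,r)>0$ for $b>0$. The first identity below is \cite[Thm.~3.1]{LPS}. The second, due to \cite{LCR}, is proved along the way.

\begin{theorem}\label{main}
For $q,\lambda\ge0$, $r,b>0$ and $x\le b$,
\begin{align}
\E_x\Big[\e^{-q(\tau_r-r)}\e^{\lambda X_{\tau_r}-\psi(\lambda)r}\ind_{\{\tau_r<\tau_b^+\}}\Big]
&=\zeta_\lambda(x)-\frac{\Lambda^{(q)}(x,r)}{\Lambda^{(q)}(b,r)}\,\zeta_\lambda(b),\label{joint}\\
\E_x\Big[\e^{-q\tau_b^+}\ind_{\{\tau_b^+<\tau_r\}}\Big]&=\frac{\Lambda^{(q)}(x,r)}{\Lambda^{(q)}(b,r)}.\label{exit}
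\end{align}
\end{theorem}

Formulas for general payoffs follow from the theorem and play no part in its proof. Write $P_sf(y):=\E_y[f(X_s)]$, and let $\mathcal A$ be the integro-differential generator of $X$. Let $\mathcal E$ be the class of Borel functions on $\R$ bounded in modulus by $C(1+\e^{cy})$ for some $C,c\ge0$.

\begin{cor}\label{cor}
Let $q\ge0$, $r,b>0$ and $x\le b$.

\noindent\textup{(a)} For $k\in\mathcal E$,
\[
\E_x\left[\int_0^{\tau_r\wedge\tau_b^+}\e^{-q(t-r)}k(X_t)\,\dd t\right]=\eta_k(x)-\frac{\Lambda^{(q)}(x,r)}{\Lambda^{(q)}(b,r)}\,\eta_k(b),
\]
where
\[
\eta_k(y):=\int_0^r\e^{q(r-s)}P_sk(y)\,\dd s-\int_0^yW^{(q)}(y-z)P_rk(z)\,\dd z-\int_0^rP_{r-s}k(0)\Lambda^{(q)}(y,s)\,\dd s.
\]
\textup{(b)} For $f\in C^2(\R)$ with $f,f',f''\in\mathcal E$,
\[
\E_x\Big[\e^{-q(\tau_r-r)}f(X_{\tau_r})\ind_{\{\tau_r<\tau_b^+\}}\Big]=\xi_f(x)-\frac{\Lambda^{(q)}(x,r)}{\Lambda^{(q)}(b,r)}\,\xi_f(b),
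\]
where
\[
\xi_f(y):=P_rf(y)-\int_0^yW^{(q)}(y-z)(\mathcal A-q)P_rf(z)\,\dd z-\int_0^rP_{r-s}(\mathcal A-q)f(0)\Lambda^{(q)}(y,s)\,\dd s.
\]
\end{cor}

Part (a) contains Theorems 3.3 and 4.4 of \cite{LPS} on the potential measure. Part (b) is the formula of \cite[Thm.~4.1]{LPS}, the intermediate result from which \eqref{joint} is deduced there. That result is stated under a list of technical conditions on $f$, which we do not treat in general. Part (b) covers the two cases in which \cite{LPS} notes that they hold, namely $C_0^2(\R)$ and the exponentials.

\section{Proofs of main results}\label{sec:proofs}

Fix $q\geq0$, $r,b>0$ and $x\le b$, and write $W=W^{(q)}$ and $\Lambda=\Lambda^{(q)}$. Denote the left hand sides of \eqref{joint} and \eqref{exit} by $V_\lambda$ and $h$. For $\lambda>\Phi(q)$ we put $p:=\psi(\lambda)$, so that $p>q$ and $\Phi(p)=\lambda$.

\subsection{Proof of Theorem \ref{main}}

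The first lemma is the form of Dynkin's formula that we need.

\begin{lemma}\label{dynkin}
Let $k\ge0$ be a Borel function and $H(y):=\int_\R W(y-z)k(z)\,\dd z$. For every stopping time $S\le\tau_b^+$,
\[
\E_x\big[\e^{-qS}H(X_S)\ind_{\{S<\infty\}}\big]=H(x)+\E_x\left[\int_0^S\e^{-qt}k(X_t)\,\dd t\right].
\]
\end{lemma}

\begin{proof}
Each side is the integral of $k$ against a measure on $\R$. By uniqueness of Laplace transforms, it suffices to show that the two sides are finite and equal for $k(z)=(p-q)\e^{\lambda z}$, $\lambda>\Phi(q)$. In this case $H(y)=\e^{\lambda y}$ by \eqref{scale}, and
\[
\e^{-qt+\lambda X_t}-(p-q)\int_0^t\e^{-qs+\lambda X_s}\,\dd s
\]
is a martingale by \eqref{psi}. Stop it at $S\wedge t$ and let $t\to\infty$. The integral converges monotonically. The first term is bounded by $\e^{\lambda b}$, and tends to zero on $\{S=\infty\}$ by (P1).
\end{proof}

The second lemma shows that $\zeta_\lambda$ is such a function $H$.

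\begin{lemma}\label{zeta}
For $\lambda>\Phi(q)$, let $\varphi(s):=(p-q)\e^{-ps}\ind_{\{r<s<\infty\}}$. Then, for $y\in\R$,
\[
\zeta_\lambda(y)=\int_0^\infty W(y+z)\,\E[\varphi(\tau_z^+)]\,\dd z,\qquad
\zeta_\lambda(0)=\e^{-(p-q)r},\qquad
\lim_{\lambda\to\infty}\e^{pr}\zeta_\lambda(y)=\Lambda(y,r).
\]
\end{lemma}

\begin{proof}
By \eqref{passage}--\eqref{scale},
\begin{equation}\label{LT}
\int_0^\infty\e^{-ps}\Lambda(y,s)\,\dd s=\int_0^\infty W(y+z)\e^{-\lambda z}\,\dd z=\frac{\e^{\lambda y}}{p-q}-\int_0^yW(y-z)\e^{\lambda z}\,\dd z.
\end{equation}
The definition of $\zeta_\lambda$ therefore reads
\begin{equation}\label{tail}
\zeta_\lambda(y)=(p-q)\int_r^\infty\e^{-ps}\Lambda(y,s)\,\dd s,
\end{equation}
and \eqref{kendall} turns this into the first claim. For $y=0$, the transform \eqref{LT} equals $1/(p-q)$ for all $p>q$. Thus $\Lambda(0,s)=\e^{qs}$ for almost every $s$, which gives the second claim.

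The third claim follows from \eqref{tail} and the initial value theorem for Laplace transforms, provided that $s\Lambda(y,s)=\E[X_s^+W(y+X_s)]$ is right-continuous at $s=r$. By (P3), either $W$ is continuous on $\R$, or almost surely $X_s\ge X_r$ for all $s>r$ close to $r$. In both cases $X_s^+W(y+X_s)\to X_r^+W(y+X_r)$ almost surely as $s\downarrow r$. Being increasing with a finite Laplace transform, $W$ grows at most exponentially. So these variables are bounded in $L^2$ for $s\le r+1$ by \eqref{psi}, and their means converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R_t:=\inf\{s\ge0:X_{t+s}\ge0\}$ be the time left until recovery. Thus $R_t>r$ means that $X<0$ on $[t,t+r]$, while the condition in \eqref{ruin} means that $X<0$ on $(t-r,t]$. By right-continuity of the paths,
\begin{equation}\label{forward}
\tau_r-r=\inf\{t\ge0:R_t>r\},\qquad\text{and}\qquad X<0\text{ on }(\tau_r-r,\tau_r]\ \text{ if }\tau_r<\infty.
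\end{equation}
Let $D:=\inf\{t\geq\tau_r:X_t\geq0\}$ be the time of recovery from Parisian ruin, and put
\[
S:=D\wedge\tau_b^+,\qquad B:=\{\tau_r<\tau_b^+,\ D<\infty\},\qquad m:=\E_x\big[\e^{-qD}\ind_B\big].
\]
As there are no upward jumps, $S=D$ and $X_S=0$ on $B$, while $S=\tau_b^+$ and $X_S=b$ on $\{\tau_b^+<\tau_r\}$. Outside these two events $S=\infty$.

Let $\lambda>\Phi(q)$ and apply Lemma \ref{dynkin} with $k(y):=\E_y[\varphi(R_0)]$. This function vanishes on $[0,\infty)$, and $k(-z)=\E[\varphi(\tau_z^+)]$ for $z>0$ by (P2). Hence $H=\zeta_\lambda$ by Lemma \ref{zeta}. Since $k(X_t)=\E_x[\varphi(R_t)\mid\mathcal F_t]$ and $\{t<S\}\in\mathcal F_t$, we obtain
\begin{equation}\label{balance}
m\,\zeta_\lambda(0)+h\,\zeta_\lambda(b)=\zeta_\lambda(x)+\E_x\left[\int_0^S\e^{-qt}\varphi(R_t)\,\dd t\right].
\end{equation}

We compute the integral path by path. If $t<S$ and $r<R_t<\infty$, then $\tau_r\le t+r<t+R_t\le\tau_b^+$ and $D\le t+R_t$. So the integrand vanishes unless $B$ occurs and $t\ge\tau_r-r$. On $B$ we have $R_t=D-t$ for $\tau_r-r<t<D$, by \eqref{forward}. Therefore
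\begin{align*}
\int_0^S\e^{-qt}\varphi(R_t)\,\dd t
&=\ind_B\int_{\tau_r-r}^{D-r}(p-q)\e^{-qt-p(D-t)}\,\dd t\\
&=\ind_B\,\e^{-qD}\e^{-(p-q)r}-\ind_B\,\e^{-q(\tau_r-r)-pr}\e^{-p(D-\tau_r)}.
\end{align*}
The first term has mean $m\,\zeta_\lambda(0)$ by Lemma \ref{zeta}. The second has mean $V_\lambda$, because the strong Markov property, (P2) and \eqref{passage} give
\[
\E_x\big[\e^{-p(D-\tau_r)}\ind_{\{D<\infty\}}\,\big|\,\mathcal F_{\tau_r}\big]=\e^{\lambda X_{\tau_r}}\qquad\text{on }\{\tau_r<\infty\}.
\]
Thus $m$ cancels from \eqref{balance}, leaving
\begin{equation}\label{linear}
V_\lambda=\zeta_\lambda(x)-h\,\zeta_\lambda(b).
\end{equation}

To find $h$, multiply \eqref{linear} by $\e^{pr}$ and let $\lambda\to\infty$. The left hand side tends to zero by bounded convergence, since $X_{\tau_r}<0$. Lemma \ref{zeta} then gives $0=\Lambda(x,r)-h\Lambda(b,r)$. This proves \eqref{exit}, and also \eqref{joint} for $\lambda>\Phi(q)$.

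Finally, $\e^{\psi(\lambda)r}V_\lambda$ is the transform of a finite measure on $(-\infty,0)$, and $\int_0^r\Lambda(y,s)\,\dd s<\infty$ by \eqref{LT}. So both sides of \eqref{joint} are analytic in $\lambda\in(0,\infty)$ and continuous at $\lambda=0$. Hence they agree for all $\lambda\ge0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

Put $T:=\tau_r\wedge\tau_b^+$.

(a) Let $k(y)=(p-q)\e^{\lambda y}$ with $\lambda>\Phi(q)$. Then $\eta_k(y)=\e^{pr}\zeta_\lambda(y)-\e^{qr+\lambda y}$ by \eqref{psi}. Lemma \ref{dynkin} with $S=T$, followed by \eqref{linear}, gives
\[
\E_x\left[\int_0^T\e^{-q(t-r)}k(X_t)\,\dd t\right]=\e^{pr}V_\lambda+\e^{qr}\big(h\e^{\lambda b}-\e^{\lambda x}\big)=\eta_k(x)-h\,\eta_k(b).
\]
Each of the three terms defining $\eta_k(y)$ is the integral of $k$ against a positive measure, under which all functions in $\mathcal E$ are integrable. Moving the negative terms to the left, we obtain two positive measures with the same finite Laplace transform on $(\Phi(q),\infty)$. They coincide, so the identity holds for every $k\in\mathcal E$.

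(b) Let $k:=(\mathcal A-q)f$. The bounds on $f,f',f''$ and \eqref{psi} imply that $k\in\mathcal E$ and that $P_rk=(\mathcal A-q)P_rf$. By It\^o's formula and the same bounds,
\[
\e^{-qt}f(X_t)-\int_0^t\e^{-qs}k(X_s)\,\dd s
\]
is a martingale. Taking its mean under $\Prob_y$ at time $r$ shows that $\xi_f(y)=\eta_k(y)+\e^{qr}f(y)$. Now stop it at $T\wedge t$ under $\Prob_x$ and let $t\to\infty$. This is allowed because $f$ and $k$ are bounded on $(-\infty,b]$ and $\E_x[\int_0^T\e^{-qt}\,\dd t]<\infty$ by (a). Using (a) once more, we get
\[
\E_x\Big[\e^{-q(\tau_r-r)}f(X_{\tau_r})\ind_{\{\tau_r<\tau_b^+\}}\Big]+\e^{qr}\big(hf(b)-f(x)\big)=\eta_k(x)-h\,\eta_k(b),
\]
which is the claim. \qed

\end{document}
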